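# Multipole solitons of any order that are stable at all powers in a defocusing saturable medium with an annular trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$-pole (necklace) solitons of the two-dimensional Schrödinger equation with a defocusing saturable nonlinearity and an annular trough. Earlier computations found them stable in part of their existence interval, for $N$ up to 48. We prove that, for every even $N$ and every saturation parameter $s$, there is a trough in which the entire family is spectrally stable, from zero to infinite power. Under a weaker condition, which holds for the previously computed 48-pole family, all solitons of sufficiently high power are stable in one fixed trough. For large $N$ and $s$, with the radius $r_0$ proportional to $N$, we also locate the onset of instability. Complete stability is lost at a sharp value of $r_0^2/s$, which lies between 6 and 9. Far above this value, the stable share of the existence interval tends to a limit between 70% and 77%.

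## 1. Introduction

A multipole soliton is a ring of $N$ lobes with alternating signs. In a uniform medium such necklaces expand [1], so stationary ones need confinement. Even then they are excited states, and energy minimization does not decide their stability.

Most of what is known comes from computation. Stable necklaces were found in bounded Kerr media [2] and, up to $N=16$, in a cubic-quintic medium with an annular potential [3]. Lang, Malomed and Dong [4] combined that potential with a defocusing saturable nonlinearity. They found stability in about 95% of the existence interval for dipoles, and in 79% of it for $N=48$. From this they inferred that any order and any power can be reached by enlarging the ring. Later numerical work has treated soliton chains in straight troughs [5] and metastable two-component necklaces [6]. In one dimension, stability and instability bands of periodic waves in saturable media were computed in Ref. [7].

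The closest rigorous results concern the cubic equation. They cover weakly nonlinear multipoles in a harmonic trap [8], small periodic waves [9], and, through integrability, defocusing periodic waves of any amplitude [10, 11].

Here we prove the prediction of Ref. [4] and go beyond it in three ways.

* The whole family can be made stable, for any $N$ (Theorem 1 and Corollary 1).
* Unbounded stable power does not require a growing ring (Theorem 1).
* For large $N$ and $s$, the stability boundary is given by an explicit integral (Theorems 2 and 3). In this regime a ring that is too large destroys complete stability.

Stability has the same meaning as in Ref. [4]: the linearization has only imaginary eigenvalues, with no symmetry imposed on the perturbations.

Section 2 sets out the model and its linear spectrum. Section 3 contains the results on solitons, and Section 4 concludes.

## 2. The model

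The field obeys

$$i\Psi_z=H\Psi+f(|\Psi|^2)\Psi,\qquad H=-\tfrac12\nabla^2-pV(r),\tag{1}$$

where $f(I)=I/(1+sI)$, $V=\exp[-(r-r_0)^2/d^2]$, and $p,d,r_0,s>0$. Stationary states $\Psi=\psi e^{ibz}$ have power $U=\|\psi\|^2$ and satisfy

$$[H+b+f(\psi^2)]\psi=0.\tag{2}$$

Write $N=2m$. An *$N$-pole* is a real $H^2$ solution of Eq. (2) that is even in the polar angle $\theta$, changes sign under rotation by $\pi/m$, and is positive in the sector $S=\{|\theta|<\pi/N\}$. It is *stable* if the problem

$$\lambda u=L_-v,\quad \lambda v=-L_+u,\qquad L_-=H+b+f(\psi^2),\quad L_+=L_-+2\psi^2f'(\psi^2)\tag{3}$$

has only imaginary eigenvalues. The essential spectrum is imaginary by Weyl's theorem.

Problem (3) splits into classes $X_j$, $-m<j\le m$, spanned by the harmonics $e^{ik\theta}$ with $k\equiv m+j\pmod{2m}$. Reflection exchanges $X_j$ and $X_{-j}$, so we take $j\ge0$. The class $X_0$ splits further into its even and odd parts, $X_e$ and $X_o$.

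For real $k\ge0$, let $h_k$ be the Friedrichs realization in $L^2(r\,dr)$ of

$$-\tfrac12(\partial_r^2+r^{-1}\partial_r)+\frac{k^2}{2r^2}-pV.$$

We write $E_1\le E_2$ for the first two min-max values of an operator, and set $\beta_k=-E_1(h_k)$ and $\beta_*=-E_2(h_0)$. The numbers $\beta_k\geq0$ do not increase with $k$. If $\beta_k>0$, then $\phi_k$ is the positive normalized ground state of $h_k$. The linear $N$-pole is $\Phi=\phi_m\cos(m\theta)/\sqrt\pi$. Stability will be governed by the detunings

$$\Delta_j=2\beta_m-\beta_{m-j}-\max(\beta_{m+j},\beta_*),\qquad \Delta=\min_{1\le j\le m}\Delta_j.\tag{4}$$

If $(H+Q)\phi=E\phi$ and $g$ is real, integration by parts gives

$$\langle g\phi,(H+Q-E)g\phi\rangle=\tfrac12\|\phi\nabla g\|^2.\tag{5}$$

For bounded $Q\ge0$, $E<0$ and $\|\phi\|=1$, the choice $g=r-r_0$ yields

$$\|(r-r_0)\phi\|^2\le(\tfrac12+pd^2)/|E|.\tag{6}$$

Both formulas also apply to $h_k$. Below, $\langle\cdot\rangle$ is the average with weight $\phi_m^2r\,dr$, and

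$$a=\beta_0-\beta_m,\qquad D=\beta_m-\beta_*,\qquad w=\langle r^{-2}\rangle.$$

**Lemma 1.** *If $m\ge3$ and $D>a$, then*

$$\Delta_j\ge\min\Big\{\frac{D-a}2,\ (1-\zeta)j^2w\Big\},\qquad \zeta=\frac{44a^2m^2}{D(D-a)(m^2-1)(m^2-4)}.$$

*Proof.* Since $\phi_m=O(r^m)$ at the origin, $\langle r^{-6}\rangle$ is finite. We have $h_m+\beta_m\ge m^2/(2r^2)-a$, so Eq. (5) with $g=r^{-n}$ gives

$$(m^2-n^2)\langle r^{-2n-2}\rangle\le2a\langle r^{-2n}\rangle,\qquad n=1,2.$$

Also $h_m+\beta_m\ge D$ on $\phi_m^\perp$. Taking $g=r^{-2}-w$, we obtain

$$\sigma^2:=\langle(r^{-2}-w)^2\rangle\le\frac{2\langle r^{-6}\rangle}D\le\frac{8a^2w}{D(m^2-1)(m^2-4)}.$$

For real $0<j\le m$, put $\mathcal E_\pm=\beta_m-\beta_{m\pm j}$. This is the bottom of the spectrum of $h_m+\beta_m+\tau_\pm r^{-2}$, where $\tau_\pm=\pm mj+j^2/2$. Temple's inequality [12], with trial function $\phi_m$, gives

$$\mathcal E_-\ge\tau_-w-\tau_-^2\sigma^2/D.$$

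Splitting along $\phi_m$ and $\phi_m^\perp$ shows that $\mathcal E_+$ is at least the smaller root $y$ of $(\tau_+w-y)(D-y)=\tau_+^2\sigma^2$. Hence, if $\mathcal E_+\le(D+a)/2$,

$$\mathcal E_+\ge\tau_+w-2\tau_+^2\sigma^2/(D-a).$$

Now $|\tau_-|\le mj$, $\tau_+\le3mj/2$ and $\mathcal E_\pm\le\tau_\pm w$. In this case, therefore,

$$(1-\zeta)j^2w\le\mathcal E_++\mathcal E_-\le j^2w.\tag{7}$$

If instead $\mathcal E_+>(D+a)/2$, the sum exceeds $(D-a)/2$, because $\mathcal E_-\ge-a$. Finally, $2\beta_m-\beta_{m-j}-\beta_*\ge D-a$. ∎

A large ring is close to the straight trough, with operator $-\frac12\partial_\xi^2-pe^{-\xi^2/d^2}$ and $\xi=r-r_0$. Let $-\alpha_0<-\alpha_1\le0$ be its first two min-max values, $\delta=\alpha_0-\alpha_1$, and $\chi$ its positive normalized ground state. For $0<R<r_0$,

$$\beta_0\le\max\{\alpha_0,pV(R)\}+2/R^2,\qquad \beta_*\le\max\{\alpha_1,pV(R)\}+2/R^2.\tag{8}$$

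To see this, split a normalized radial function $\phi$ into $\phi\cos\vartheta$ and $\phi\sin\vartheta$, where $\vartheta=\pi\min(r,R)/(2R)$. The energies of the two parts sum to at most that of $\phi$ plus $\pi^2/(8R^2)$. On the support of the first part, $V\le V(R)$. The energy of the second part is the straight-trough energy of $u=\sqrt r\,\phi\sin\vartheta$, minus $\int u^2/(8r^2)\,dr\le\pi^2/(32R^2)$. Since $5\pi^2/32<2$, the first bound follows. The second follows on imposing the single constraint $u\perp\chi$.

**Lemma 2.** *Fix $p$, $d$ and $0<\kappa<\sqrt\delta$. As $r_0\to\infty$, uniformly in $1\le m\le\kappa r_0$,*

$$\beta_0\to\alpha_0,\qquad a\sim\frac{m^2}{2r_0^2},\qquad r_0^2w\to1,\qquad \sqrt r\,\phi_m\to\chi\ \text{ in }L^2(d\xi).$$

*Moreover, $\Delta\ge(1-o(1))/r_0^2$, and $\Delta_j\ge cj^2/r_0^2$ with a fixed $c>0$. For $m\ge3$, also $\zeta\to0$.*

*Proof.* A cutoff of $r^{-1/2}\chi$, used as a trial function, and Eq. (8) with $R=r_0/2$ give $\beta_0\to\alpha_0$ and $\beta_*\le\alpha_1+o(1)$.

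Put $r_1=r_0-\sqrt{r_0}$. By Eq. (6), the weight $P$ of $\phi_0^2$ in $r<r_1$ tends to zero. The trial function $\min(r/r_1,1)\phi_0$ and Eq. (5) give

$$\beta_0-\beta_k\le\frac{k^2+P}{2r_1^2(1-P)}.$$

In particular, $\beta_k$ stays away from zero for $1\le k\le\kappa r_0$. Conversely, testing $h_0$ with $\phi_k$, and then using Jensen's inequality and Eq. (6), we get

$$\beta_0-\beta_k\ge\tfrac12k^2\|\phi_k/r\|^2\ge\tfrac12k^2(r_0+C)^{-2}.$$

Thus $\beta_0-\beta_k\sim k^2/(2r_0^2)$ and $r_0^2w\to1$. The straight-trough energy of $\sqrt r\,\phi_m$ is $-\beta_m-(m^2-\frac14)w/2$, which tends to $-\alpha_0$. The gap $\delta$ then forces convergence to $\chi$.

We also have $D-a\ge\delta-\kappa^2-o(1)$. For $m\ge3$, this gives $\zeta=O(a^2/m^2)=O(r_0^{-2})$, and Lemma 1 applies. For $m=1,2$, the asymptotics of $\beta_0-\beta_k$ with $k\le4$ give $\Delta_j\sim j^2/r_0^2$ directly. ∎

The last linear fact describes a saturating index.

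**Lemma 3.** *Let $0\le Q_n\le c$ and $Q_n\to c$ almost everywhere. In any of the above classes that is preserved by all $Q_n$,*

$$\liminf E_i(H+Q_n)\ge\min\{0,E_i(H)+c\},\qquad i=1,2.$$

*Proof.* Suppose $E_i(H+Q_n)\to E<0$ along a subsequence. Then the first $i$ min-max values are eventually eigenvalues. Their orthonormal eigenfunctions are bounded in $H^1$ and obey Eq. (6), so they are precompact in $L^2$. The limits are $i$ orthonormal eigenfunctions of $H+c$ with eigenvalues at most $E$. ∎

## 3. Results and discussion

Throughout, we assume $b_{\rm low}:=\beta_m-1/s>0$.

### 3.1. The soliton families

The following properties were observed numerically in Ref. [4]. The proof uses standard arguments for sublinear elliptic equations, cf. Ref. [13].

**Proposition 1.** *An $N$-pole exists exactly for $b_{\rm low}<b<\beta_m$, and it is unique. Its power satisfies $dU/db<0$ and takes every positive value. As $b\downarrow b_{\rm low}$, $|\psi|\to\infty$ almost everywhere.*

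*Proof.* Testing Eq. (2) with $\Phi$ gives

$$\beta_m-b=\frac{\int f(\psi^2)\psi\Phi}{\int\psi\Phi}\in(0,1/s),\tag{9}$$

so the condition on $b$ is necessary.

For existence, minimize $J=\langle\psi,(H+b)\psi\rangle+\int F(\psi^2)$ over real functions in $X_e\cap H^1$, where $F'=f$ and $F(0)=0$. Choose $\beta_m-b<c<1/s$. Then $F(I)\ge\max(0,cI-C)$. By Lemma 3, $H+b+c\mathbf 1_{r<R}$ is positive definite on $X_e$ for large $R$, so $J$ is coercive. It is weakly lower semicontinuous, and negative on small multiples of $\Phi$. Hence it has a nonzero minimizer. This can be taken nonnegative in $S$, and is then positive there by the maximum principle.

Every $N$-pole is a positive zero mode of its own $L_-$ in $S$, so $L_-\ge0$ on $X_e$. Let $\psi_1,\psi_2$ be $N$-poles with $b_1\ge b_2$, and put $g=(\psi_1-\psi_2)_+$ in $S$. Then

$$0\le\langle g,L_-^{(2)}g\rangle_S=-\int_S[b_1-b_2+f(\psi_1^2)-f(\psi_2^2)]\psi_1g,$$

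which forces $g=0$. This proves uniqueness and pointwise monotonicity in $b$.

On $X_e$, the operator $L_+$ is nonnegative, has no kernel, and has essential spectrum $[b,\infty)$. The implicit function theorem therefore gives $dU/db=-2\langle\psi,L_+^{-1}\psi\rangle<0$.

At either endpoint, a finite nonzero limit of $U$ would produce an $N$-pole violating Eq. (9). So $U$ ranges over $(0,\infty)$. If $\psi$ stayed bounded at one point of $S$ as $b\downarrow b_{\rm low}$, Harnack's inequality would give $\psi/\sqrt U\to0$ locally in $S$. This is impossible, since $\psi/\sqrt U$ is precompact in $L^2$ by Eq. (6). ∎

### 3.2. Stability at all powers and at high power

The main tool is a test that involves only two levels of $L_-$. It uses the indefinite inner product defined by $L_-^{-1}$, as in Ref. [14], together with the defocusing sign of the nonlinearity.

**Lemma 4.** *There is no instability in $X_e$. There is none in $X_o$, or in $X_j$ with $1\le j\le m$, if $E_1(L_-)+E_2(L_-)>0$ in that class.*

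*Proof.* Let $\lambda\ne0$ be an eigenvalue, so that $u\neq0$. In $X_e$ we have $\lambda\langle v,u\rangle=\langle v,L_-v\rangle\ge0$ and $\lambda\langle u,v\rangle=-\langle u,L_+u\rangle<0$. Multiplying these gives $\lambda^2\le0$.

Each remaining class contains a function $u_0\ne0$ with $\langle u_0,L_+u_0\rangle=0$. Indeed, $\partial_\theta\psi$ is a zero mode of $L_+$ that vanishes on the rays $\theta=n\pi/m$. We take

$$u_0=e^{i\pi jn/m}\,\partial_\theta\psi\quad\text{for } n\pi/m<\theta<(n+1)\pi/m,$$

with $j=0$ for $X_o$.

Since $L_+-L_->0$ almost everywhere, $E_1:=E_1(L_-)<0$. By hypothesis, $E_1$ is simple and the rest of the spectrum lies in $[E_2,\infty)$, with $E_2>|E_1|$. The form $[g_1,g_2]=\langle g_1,L_-^{-1}g_2\rangle$ thus has exactly one negative direction.

Choose $E_1^2<\Omega<E_2^2$. The function $E-\Omega/E$ is positive on the whole spectrum of $L_-$. Since $L_+\ge L_-$,

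$$\langle g,L_+g\rangle>\Omega[g,g]\quad\text{for all }g\ne0.\tag{10}$$

Equation (3) gives $L_+u=-\lambda^2L_-^{-1}u$. Hence $(-\lambda^2-\Omega)[u,u]>0$, and $\lambda^2$ is real.

Suppose $\lambda^2>0$. Then $[u,u]<0$, and we can write $u_0=cu+u_1$ with $[u,u_1]=0$. There is only one negative direction, so $[u_1,u_1]\ge0$. By Eq. (10),

$$\langle u_0,L_+u_0\rangle=-\lambda^2|c|^2[u,u]+\langle u_1,L_+u_1\rangle>0,$$

a contradiction. ∎

**Theorem 1.** *Assume $\Delta>0$.*

*(a) Every $N$-pole with $\beta_m-b<\Delta/2$ is stable. In particular, the entire family is stable if $s\Delta\ge2$.*

*(b) If $2\beta_m-\beta_0>1/s$, there is $U_0$ such that every $N$-pole with $U>U_0$ is stable.*

*Proof.* The two smallest values of $|k|$ in $X_j$ are $m-j$ and $m+j$. In this class, therefore,

$$E_1(H)\ge-\beta_{m-j},\qquad E_2(H)\ge-\max(\beta_{m+j},\beta_*).$$

The bounds with $j=m$ also hold in $X_o$, which contains only $\sin m\theta,\sin3m\theta,\dots$. As $L_-\ge H+b$,

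$$E_1(L_-)+E_2(L_-)\ge\Delta_j-2(\beta_m-b).\tag{11}$$

Part (a) follows from Lemma 4 and $\beta_m-b<1/s$.

As $U\to\infty$, Proposition 1 gives $f(\psi^2)\to1/s$ almost everywhere. By Lemma 3, in each of these finitely many classes,

$$\liminf\,[E_1(L_-)+E_2(L_-)]\ge\min\{\Delta,\ b_{\rm low}+\beta_m-\beta_0\}>0.$$

Lemma 4 now gives (b). ∎

**Corollary 1.** *Fix $p$, $d$ and $0<\kappa<\sqrt\delta$.*

*(a) For all large $r_0$ and all $s\ge3r_0^2$, every $N$-pole with $N\le2\kappa r_0$ is stable.*

*(b) Fix $s>1/(\alpha_0-\kappa^2)$. For all large $r_0$ and all even $N\le2\kappa r_0$, every $N$-pole of sufficiently high power is stable.*

*(c) For every even $N$ and every $s>0$, there is a trough in which the $N$-poles of all powers are stable.*

*Proof.* Parts (a) and (b) follow from Lemma 2 and Theorem 1. The map $\Psi\mapsto\ell^{-1}\Psi(x/\ell,y/\ell,z/\ell^2)$ preserves power and stability. It changes $(p,d,r_0,s)$ into $(p/\ell^2,\ell d,\ell r_0,\ell^2s)$, so (a) implies (c). ∎

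**The 48-pole family.** The hypotheses can be checked by hand for the largest example of Ref. [4], with $p=10$, $d=2$, $r_0=20$ and $m=24$.

Since $e^{-\xi^2/d^2}\le\operatorname{sech}^2(\xi/d)$, the Pöschl–Teller levels give $\alpha_n\le(\nu_0-n)^2/8$, where $\nu_0(\nu_0+1)=80$. Equation (8) with $R=18$ then yields $\beta_0<8.95$ and $\beta_*<6.96$.

The trial function $r^{799}e^{-40r}$ has mean radius 20 and radial variance $1/4$. Applying Jensen's inequality to $V$, we find

$$\beta_{24}\ge10e^{-1/16}-\frac{800}{1599}-\frac{288\cdot6400}{1599\cdot1598}>8.17.$$

Thus $a<0.78$, $D>1.21$ and $\zeta<0.091$. Equation (6) gives $w\ge\langle r\rangle^{-2}>1/495$. By Lemma 1, $\Delta>1/550$, and also $2\beta_{24}-\beta_0>7$.

So **at the value $s=0.5$ used in Ref. [4], all 48-poles of sufficiently high power are stable**. No such window is reported there. For $s\ge1100$, the whole family is stable.

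### 3.3. The stability boundary of high-order multipoles

Theorem 1 gives sufficient conditions only. To find the actual boundary, we fix $p$, $d$ and $0<\kappa<\sqrt\delta$ for the rest of Section 3, and set $r_0=m/\kappa$. The lobe spacing is then independent of $N$. Define

$$\rho=\frac{sU}{\pi r_0},\qquad \epsilon=\frac{\min(1,\rho)}s.$$

The parameter $\epsilon$ is small along the whole family when $s$ is large, and at small $\rho$ for any $s$. With $q=\sqrt{1+Y}$, put

$$\mu(Y)=1-\frac2{q(q+1)},\qquad \gamma(Y)=\frac{(q-1)(1+2q-q^2)}{2q^3(q+1)},$$

$$M(\rho)=\int\chi^2\mu(\rho\chi^2)\,d\xi,\qquad G(\rho)=\int\chi^2\gamma(\rho\chi^2)\,d\xi.$$

**Theorem 2.** *For every $\eta>0$ there are $m_0$ and $\epsilon_0>0$, depending only on $p,d,\kappa,\eta$, with the following property. Let $m\ge m_0$ and $\epsilon\le\epsilon_0$, and put*

$$\Theta=\frac1{4r_0^2}+\frac{G(\rho)}s.$$

*The $N$-pole is stable if $\Theta>\eta\epsilon$. It has an oscillatory instability if $\Theta<-\eta\epsilon$. Moreover, $|\beta_m-b-M(\rho)/s|\le\eta\epsilon$.*

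The reduction to four modes below follows the usual sideband analysis of periodic waves, cf. Ref. [9]. The additional task is to make it uniform in $m$ and $\rho$.

*Proof.* Constants depend only on $p,d,\kappa$. The symbol $o(\epsilon)$ refers to $m\to\infty$ and $\epsilon\to0$, with no relation between the two.

*Step 1: the profile.* At a maximum of $\psi$, Eqs. (2) and (9) give $pV\ge b+\max f(\psi^2)\ge\beta_m$. So the maximum lies within a bounded distance of the circle $r=r_0$, and $|\nabla^2\psi|\le2p|\psi|$ everywhere.

The interior elliptic estimate bounds $\max\psi^2$ by a constant times the power in the unit disk around that point. This disk has at least $cr_0$ disjoint images under rotations by multiples of $\pi/m$. Hence $\max\psi^2\le CU/r_0$ and $f(\psi^2)\le C\epsilon$. Since $If'(I)\le f(I)$, the potentials

$$W_\pm=L_\pm-H-\beta_m$$

are uniformly $O(\epsilon)$.

On $X_0$, the kernel of $H+\beta_m$ is spanned by $\Phi$ and $\tilde\Phi=\phi_m\sin(m\theta)/\sqrt\pi$. The rest of its spectrum is at least $\Delta_m\ge c\kappa^2$, by Lemma 2. From $(H+\beta_m)\psi=-W_-\psi$ we get $\psi/\sqrt U=\Phi+O(\epsilon)$ in $L^2$. In the variables $\xi$ and $\vartheta=m\theta$, Lemma 2 then gives

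$$\frac{s\psi^2}{\rho\chi^2\cos^2\vartheta}\to1\quad\text{locally in measure}.$$

We apply this to Eq. (9) and to the quantity

$$\Gamma=\frac1{4\pi}\iint(W_++W_-)\phi_m^2\,dx\,dy.$$

Here $\frac12(W_++W_-)=b-\beta_m+f+If'$, evaluated at $I=\psi^2$, and $f+If'=[1-(1+sI)^{-2}]/s$.

Both $f$ and $f+If'$ are uniformly $O(\epsilon)$ on the arguments involved. They change by a factor $1+o(1)$ when their argument does. So $s\psi^2$ may be replaced by $\rho\chi^2\cos^2\vartheta$ at a cost $o(\epsilon)$. The angular means of $(1+Y\cos^2\vartheta)^{-1}$ and of its square are $1/q$ and $(1+q^2)/(2q^3)$. It follows that

$$\beta_m-b=M(\rho)/s+o(\epsilon),\qquad \Gamma=G(\rho)/s+o(\epsilon).\tag{12}$$

*Step 2: reduction to four modes.* Put $t=j/m$. Multiplication by $e^{-ij\theta}$ maps $X_j$ to $X_0$. It turns $H+\beta_m$ into

$$K(t)=\bigoplus_{n\ \rm odd}\big(h_{m|n+t|}+\beta_m\big).$$

The difference $K(t)-K(0)$ acts as $m^2(2nt+t^2)/(2r^2)$. For complex $|t|\le1$, it is bounded as a form by $3|t|(H+p)$. Introduce

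$$\mathcal A(t,\nu)=\begin{pmatrix}0&K(t)+\nu W_-\\K(t)+\nu W_+&0\end{pmatrix}.$$

At $\nu=1$, its eigenvalues $\omega$ give those of Eq. (3) through $\lambda=i\omega$.

The self-adjoint operator $\mathcal A(0,0)$ has a four-dimensional kernel, with projection $P_0$, and a gap independent of $m$. Take a fixed circle centered at zero inside this gap. By the Neumann series, its Riesz projection $P$ is analytic on a polydisk

$$|t|\le t_0,\qquad|\nu|\le t_0/\epsilon,$$

with $t_0$ independent of $m$ and $\epsilon$. On this polydisk $\|P-P_0\|\le\frac12$, and $\mathcal AP$ is uniformly bounded.

Apply $P$ to $(\Phi,0)$, $(\tilde\Phi,0)$, $(0,\Phi)$, $(0,\tilde\Phi)$ to obtain a basis of its range. Since $\mathcal A$ anticommutes with $\mathrm{diag}(1,-1)$, its matrix in this basis is

$$\begin{pmatrix}0&\ell_-\\\ell_+&0\end{pmatrix},$$

with analytic, uniformly bounded $2\times2$ blocks. The four eigenvalues satisfy

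$$\omega^2=\tfrac12(T\pm\sqrt Z),\qquad T=\operatorname{tr}(\ell_-\ell_+),\quad Z=T^2-4\det\ell_-\det\ell_+.$$

For small real $t$ and $\nu=1$, no other eigenvalue is nonreal. Indeed, an eigenvector $\mathbf u=(u,v)$ satisfies

$$\langle u,(K+W_+)u\rangle+\langle v,(K+W_-)v\rangle=2\omega\operatorname{Re}\langle u,v\rangle.$$

If $\omega$ is nonreal, both sides vanish. The gap then gives $\|(1-P_0)\mathbf u\|^2\le C(|t|+\epsilon)\|\mathbf u\|^2$. Hence $P\mathbf u\ne0$, and $\omega$ lies inside the circle.

*Step 3: the discriminant.* Reflection in $\theta$ sends $t$ to $-t$. So the diagonal entries of $\ell_\pm$ are even in $t$, and the off-diagonal entries are odd. In particular, $T$ and $Z$ are even.

At $(t,\nu)=(0,1)$, the exact zero modes $(0,\psi)$ and $(\partial_\theta\psi,0)$ give $(\ell_-)_{11}=(\ell_+)_{22}=0$. Thus $T(t,1)$ and $\det\ell_\pm(t,1)$ are divisible by $t^2$, and $Z(t,1)$ is divisible by $t^4$.

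At $\nu=0$, the four eigenvalues are $\pm\mathcal E(t)$ and $\pm\mathcal E(-t)$, where

$$\mathcal E(t)=\beta_m-\beta_{m(1+t)}=\mathcal E't+\tfrac12\mathcal E''t^2+\dots$$

Here $\mathcal E'=m^2w\to\kappa^2$. Letting $j\to0$ in Eq. (7) shows that $\mathcal E''\to\kappa^2$ as well.

For small real $t\ne0$ these eigenvalues are simple. Let $\omega_{1,2}$ be the continuations of $\mathcal E(\pm t)$ in $\nu$. By first-order perturbation theory, $\partial_\nu\omega_{1,2}$ at $\nu=0$ tends to $\Gamma$ as $t\to0$. Since $Z=(\omega_1-\omega_2)^2(\omega_1+\omega_2)^2$ is analytic and even in $t$,

$$Z(t,0)=4\mathcal E'^2\mathcal E''^2t^6+O(t^8),\qquad \partial_\nu Z(t,0)=16\mathcal E'^2\mathcal E''\,\Gamma t^4+O(t^6).$$

Cauchy's estimates on the polydisk show that each power of $\nu$ contributes a factor $O(\epsilon)$ to the Taylor coefficients in $t$. Combining this with the exact divisibility at $\nu=1$, we obtain, uniformly,

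$$T(t,1)=t^2\big[2\mathcal E'^2+O(\epsilon+t^2)\big],$$

$$Z(t,1)=16\mathcal E'^2\mathcal E''t^4\big[\Gamma+\tfrac14\mathcal E''t^2+O(\epsilon^2+t^4)\big].\tag{13}$$

For small $t\neq0$ and small $\epsilon$, we thus have $T>0$ and $|Z|<T^2$. If $Z>0$, both values of $\omega^2$ are positive. If $Z<0$, they are nonreal.

*Step 4: all classes.* Choose $C_1$ so large that $t^2\ge C_1\epsilon$ implies both $\Delta_j>2(\beta_m-b)$ and $j^2/(4r_0^2)>|G(\rho)|/s$. This is possible by Lemma 2, because $\beta_m-b$ and $G/s$ are $O(\epsilon)$. These classes are stable by Eq. (11) and Lemma 4, and so are $X_e$ and $X_o$.

For $t^2<C_1\epsilon$, Eq. (12) shows that the bracket in Eq. (13) equals

$$\frac{j^2}{4r_0^2}+\frac{G(\rho)}s+o(\epsilon).$$

If $\Theta>\eta\epsilon$, this is positive for every such $j\ge1$. If $\Theta<-\eta\epsilon$, then $j=1$ lies in this range by the choice of $C_1$, and its bracket is negative. ∎

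### 3.4. The critical radius and the stable fraction

It remains to analyze the two integrals. The function $M$ increases from 0 to 1. Also $G\sim\frac14\rho\int\chi^4$ as $\rho\to0$, and $G\to0$ as $\rho\to\infty$.

**Lemma 5.** *For all $p,d>0$, the function $G$ has exactly one positive zero $\rho_*$, where it changes from positive to negative. Moreover,*

$$\tfrac1{36}<\max(-G)<\tfrac1{24},\qquad 0.70<M(\rho_*)<0.77.$$

*Proof.* Put $g=-\chi'/\chi$. For $\xi>0$ we have $(g'\chi^2)'=2p(e^{-\xi^2/d^2})'\chi^2<0$, and $g'\chi^2\to0$ at infinity. Hence $g'>0$, so $\chi$ is log-concave.

The substitution $Y=\rho\chi^2$ turns $\chi^2d\xi$ into the increasing probability density $1/(\rho g)$ on $(0,Y_0)$, where $Y_0=\rho\chi(0)^2$. Comparing this density with its value at a sign change gives the following rule.

(∗) If a function changes sign once on $(0,Y_0)$, from negative to positive, and has positive integral in $dY$, then its average with this density is positive.

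With $q_0=\sqrt{1+Y_0}$, the integrals we need are

$$\int_0^{Y_0}\mu\,dY=Y_0-4\ln\frac{q_0+1}2,\qquad \int_0^{Y_0}\gamma\,dY=4\ln\frac{q_0+1}2-q_0+\frac1{q_0}.\tag{14}$$

*The minimum of $G$.* The function $\gamma$ is negative only for $q>1+\sqrt2$, and

$$24q^3(q+1)\big(\gamma+\tfrac1{24}\big)=q^2\big(q-\tfrac{11}2\big)^2+\tfrac{23}4q^2-12(q+1).$$

The first term exceeds $12(q+1)$ for $2\le q\le3$, and the second does for $q\ge3$. So $G>-1/24$.

Next, $\gamma+1/36$ has the sign of $q^4-17q^3+54q^2-18q-18$. The signs of this quartic at $-1,0,1,10,\infty$ alternate, so it has exactly one root in $(1,10)$. For $q_0=10$, the integral of $\gamma+1/36$ is $4\ln5.5-7.15<0$. By (∗), $G<-1/36$ at this $\rho$.

*Uniqueness of the zero.* We have

$$\rho G(\rho)=\int_0^\infty(Y\gamma)'\,\Lambda_\rho(Y)\,dY,\qquad \Lambda_\rho(Y)=|\{\xi:\rho\chi^2>Y\}|.$$

With $y=q-1$, the derivative $(Y\gamma)'$ has the sign of $4-2y-4y^2-y^3$. It changes sign once, from positive to negative, at a point $Y_1$.

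By log-concavity, $\Lambda_\rho(Y)$ is a concave function of $\ln(\rho/Y)$ where it is positive. So for $\rho_2>\rho_1$, the ratio $\Lambda_{\rho_2}/\Lambda_{\rho_1}$ increases with $Y$. Suppose $G(\rho_1)\le0$. Then $\Lambda_{\rho_1}(Y_1)>0$, and we let $c$ be the ratio at $Y_1$. This gives

$$\rho_2G(\rho_2)-c\rho_1G(\rho_1)=\int(Y\gamma)'(\Lambda_{\rho_2}-c\Lambda_{\rho_1})\,dY<0.$$

Hence $G(\rho_2)<0$, and the zero is unique.

*The value of $M(\rho_*)$.* At $\rho_*$ we must have $q_0>1+\sqrt2$. Also $q_0<3.7$: otherwise the second integral in Eq. (14) is negative, and (∗) gives $G<0$.

The $q$-derivative of $\mu+4\gamma$ has the sign of $(q^2-2q-\frac32)^2+\frac34>0$, and $\mu+4\gamma<0.77$ at $q=3.7$. Averaging and using $G(\rho_*)=0$ gives the upper bound.

For the lower bound, we use

$$10q^3(q+1)(\mu+6\gamma-0.7)=(q-4)^2(3q^2-3q-2)+2(q+1).$$

The right side is negative at $q=1$, increasing on $[1,\frac32]$, and positive for $q\ge\frac32$. By Eq. (14), the integral of $\mu+6\gamma-0.7$ exceeds $0.14$ at $q_0=1+\sqrt2$, and it grows with $q_0$ afterwards. Rule (∗) gives $M(\rho_*)>0.7$. ∎

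**Theorem 3.** *Put $K_*=1/[4\max(-G)]$, so that $6<K_*<9$.*

*(a) Fix $K<K_*$. For all large $N$, the entire family is stable whenever $r_0^2\le Ks$.*

*(b) Fix $K>K_*$. For all large $N$ and $s$, the family has a band of oscillatory instability whenever $r_0^2\ge Ks$.*

*(c) If $s\to\infty$ and $r_0^2/s\to\infty$, the stable fraction of the interval $(b_{\rm low},\beta_m)$ tends to $M(\rho_*)\in(0.70,0.77)$.*

*(d) For any fixed $s>1/(\alpha_0-\kappa^2/2)$, the stable fraction stays bounded away from zero as $N\to\infty$.*

*Proof.* Apply Theorem 2, noting that $\epsilon\le1/s$.

In (a), $s\to\infty$ with $N$, and $s\Theta\ge1/(4K)-1/(4K_*)>0$ for all $\rho$. In (b), $s\Theta$ is bounded above by a negative constant near a minimum of $G$.

For (c), fix a small $h>0$. On $(0,\rho_*-h]$, the ratio $G/\min(1,\rho)$ has a positive lower bound, so these solitons are eventually stable. Those with $\rho_*+h\le\rho\le1/h$ are eventually unstable. Since $s(\beta_m-b)=M(\rho)+o(1)$ and $M(\infty)=1$, the claim follows as $h\to0$.

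For (d), choose $\rho_1\le\min(1,s\epsilon_0)$ so small that $G$ and $M$ exceed $2\eta\rho$ on $(0,\rho_1]$, with $\eta=\frac1{10}\int\chi^4$. These solitons are stable, and they fill a fraction at least $\eta\rho_1$ of the interval. ∎

The computations of Ref. [4] for high orders use $s=0.5$, outside the regime of parts (a)–(c), so only a qualitative comparison is possible. Their stable fractions, 80% for $N=16$ and 79% for $N=48$, are close to the limit in (c). In addition, our hypothesis $\kappa^2<\delta$ reads $N<2r_0\sqrt\delta$. For $p=5$, $d=2$ and $r_0=8$, the Pöschl–Teller estimate $\delta\approx1.34$ turns it into $N\le18$. This is the order beyond which the computed stability region shrinks rapidly.

## 4. Conclusion

For every even $N$ and every saturation parameter, a suitable annular trough makes the whole $N$-pole family spectrally stable. The sufficient condition $s\Delta\ge2$ involves only the linear modes of the trough. Under a much weaker condition, met by the 48-pole example of Ref. [4], a fixed trough carries stable multipoles of unbounded power. For large $N$ and $s$ at fixed lobe spacing, complete stability ends at $r_0^2/s=K_*\in(6,9)$. Far above this threshold, the stable fraction tends to a value between 70% and 77%.

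The results concern spectral stability of stationary multipoles. They do not establish nonlinear stability or treat rotating states, and the constants $U_0$, $m_0$ and $\epsilon_0$ have not been evaluated.
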